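\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\ma}{\mathcal}
\newcommand{\mr}{\mathscr}
\newcommand{\F}{\mathbb{F}}

\begin{document}

\title{Sparse hypergraphs: random-like constructions\\ and the case of nine edges}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Write $f_r(n,v,e)$ for the largest size of an $n$-vertex $r$-uniform hypergraph in which no $e$ edges fit into $v$ vertices. We study the lower bound in the Brown--Erd\H{o}s--S\'os problem.

\vspace{5pt}
\textbf{Conjecture:} $f_r(n,er-(e-1)k+1,e)>n^{k-o(1)}$ for all fixed $r>k\ge2$ and $e\ge3$.
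\vspace{5pt}

Random hypergraphs miss this by one vertex for every $e$. Additive constructions attain it for a few small $e$, but they contain extremely dense configurations for large $e$. We prove a transference theorem which merges the two at no cost in the exponent. For every $g$ it gives Ruzsa--Szemer\'edi hypergraphs with $n^{k-o(1)}$ edges that contain no $e$ edges on $er-(e-1)k$ vertices for any $2\le e\le g$, and in which no small configuration is substantially more frequent than in a random hypergraph. For $k=2$ and every $r\ge3$, the same hypergraph can be made to attain the conjectured bound for all $e\le9$; the case $e=9$ is new for $r\ge4$. Forbidding all $3\le e\le g$ at once, we obtain $n^{17/9-o(1)}$ edges, where the probabilistic method gives $n^{3/2}$.
\end{abstract}

\section{Introduction}

\noindent How many edges can a hypergraph have if no few of them are crowded onto few vertices? This question, raised by Brown, Erd\H{o}s and S\'os \cite{BES}, is the subject of the present paper.

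We first fix some terminology. An {\it $r$-graph} $\ma H$ is a family of $r$-element sets, called edges, and $v(\ma H)$ is the size of their union. It is {\it linear} if any two edges have at most one common vertex. We call $\ma H$ {\it $\ma G_r(v,e)$-free} if no $e$ distinct edges cover at most $v$ vertices, and $f_r(n,v,e)$ is the largest size of such an $r$-graph on $n$ vertices. In an {\it $r$-partite} $r$-graph the parts are labelled, each edge has one vertex in each part, and two edges {\it agree} in a part if they have the same vertex there. All parameters other than $n$ are fixed unless we say otherwise.

For $r>k\ge2$, Brown, Erd\H{o}s and S\'os proved that
\begin{equation}\label{eq:BES}
f_r(n,er-(e-1)k,e)=\Theta(n^k).
\end{equation}
Their lower bound comes from the deletion method, which handles all $2\le e\le g$ with a single hypergraph, for any fixed $g$. Much sharper results of this kind are known for Steiner triple systems \cite{BW,GKLO,KSSS}. With one more vertex the problem changes completely; see \cite{BES,EFR,AS}.

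\begin{conjecture}\label{conj}
For all $r>k\ge2$ and $e\ge3$ we have $n^{k-o(1)}<f_r(n,er-(e-1)k+1,e)=o(n^k)$.
\end{conjecture}

The upper bound follows from removal lemmas when $e\le k+1$ \cite{RS,EFR,AS,NRS,GS}, and approximate versions are given in \cite{CGLS,JMMS}. Our concern is the lower bound. For $e=3$ it was derived from Behrend's construction \cite{Behrend} by Ruzsa and Szemer\'edi \cite{RS} for $r=3$, by Erd\H{o}s, Frankl and R\"odl \cite{EFR} for $k=2$, and by Alon and Shapira \cite{AS} in general:
\begin{equation}\label{eq:AS}
f_r(n,3r-2k+1,3)>n^{k-o(1)}.
\end{equation}
For $k=2$, Ge and Shangguan \cite{GS} settled $e=4,5,7,8$ in every uniformity. Recently Kong, Shangguan and Wang \cite{KSW} settled $e=6$ in every uniformity, and $e=9,10,11$ for $r=3$. For general $e$, the deletion method gives $\Omega(n^{k-1/(e-1)})$, which Shangguan and Tamo \cite{ST} improved by a power of $\log n$.

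There are thus two kinds of construction, with opposite defects. The random ones satisfy \eqref{eq:BES} for all $e\le g$, but fail Conjecture \ref{conj} already for $e=3$. The additive ones satisfy the conjecture for small $e$, but for large $e$ they are very far from satisfying even \eqref{eq:BES}; see Proposition \ref{layered} below. A construction valid for all $e\le g$ would need the virtues of both, and it is natural to ask whether these are compatible at all. We show that they are. We do not settle the conjecture in general, and for no single $e\ge10$ do we improve on the probabilistic bound.

\subsection{A transference theorem}

\noindent By a {\it configuration} we mean a nonempty finite $r$-partite $r$-graph without isolated vertices. Copies of a configuration are required to respect the parts. Given $k$, its {\it deficiency} is
$$\Delta(\ma F)=v(\ma F)-(r-k)|\ma F|.$$
A single edge has deficiency $k$. The configurations forbidden in \eqref{eq:BES} are those with $\Delta\le k$, and the ones forbidden in Conjecture \ref{conj} are those with $\Delta\le k+1$. In a random $r$-partite $r$-graph with parts of size $n$ and $n^k$ edges, the expected number of copies of $\ma F$ is $\Theta(n^{\Delta(\ma F)})$.

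A {\it homomorphism} from $\ma F$ to an $r$-partite $r$-graph $\ma B$ is a map $\psi$ from the edges of $\ma F$ to those of $\ma B$ such that $\psi(A)$ and $\psi(A')$ agree in every part in which $A$ and $A'$ agree. We say that $\ma B$ {\it collapses} $\ma F$ if every such homomorphism is constant. A family $\mr F$ of configurations, each with at least two edges, is {\it $k$-collapsible} if for every $\eta>0$ there is an $r$-partite $r$-graph with parts of some size $m\ge2$ and at least $m^{k-\eta}$ edges which collapses every member of $\mr F$.

Our main result says that any such family can be avoided by a hypergraph which is otherwise as sparse as a random one.

\begin{theorem}\label{transfer}
Let $r>k\ge2$ and $g\ge2$, and let $\mr F$ be a $k$-collapsible family. Then there is an $r$-partite $r$-graph $\ma H$ on at most $n$ vertices with $|\ma H|>n^{k-o(1)}$ such that
\begin{itemize}
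\item[\rm(1)] $\ma H$ contains no member of $\mr F$;
\item[\rm(2)] $\ma H$ is $\ma G_r(er-(e-1)k,e)$-free for every $2\le e\le g$;
\item[\rm(3)] $\ma H$ has at most $n^{\Delta(\ma F)+o(1)}$ copies of each configuration $\ma F$ with at most $g$ edges.
\end{itemize}
\end{theorem}

The proof substitutes a fixed hypergraph into itself about $\log n$ times, and relabels the vertices at random, independently, inside every block that arises. A single step of this procedure is the familiar device of pulling a hypergraph back along a random map, used for loose triangles by Nie, Spiro and Verstra\"ete \cite{NSV}. Examining the first level at which some edges separate is also a familiar idea; see \cite{GS,KSW}. The additional point here is that the independent relabellings destroy all structure common to different blocks.

Applied to \eqref{eq:AS}, the theorem gives the following.

\begin{theorem}\label{allk}
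For all $r>k\ge2$ and $g\ge2$ there is an $n$-vertex $r$-graph with more than $n^{k-o(1)}$ edges which is $\ma G_r(3r-2k+1,3)$-free, and is also $\ma G_r(er-(e-1)k,e)$-free for every $2\le e\le g$.
\end{theorem}

In particular, there are linear triple systems with $n^{2-o(1)}$ triples which contain no triangle and no $e$ triples on $e+2$ points for any $2\le e\le g$. As far as we know, this is new even in this special case.

\subsection{Lower bounds for at most nine edges}

\noindent For $k=2$ we can go considerably further.

\begin{theorem}\label{nine}
For all $r\ge3$ and $g\ge2$ there is an $n$-vertex $r$-graph with more than $n^{2-o(1)}$ edges which is
\begin{itemize}
\item[\rm(1)] $\ma G_r(er-2e+3,e)$-free for every $3\le e\le9$, and
\item[\rm(2)] $\ma G_r(er-2e+2,e)$-free for every $2\le e\le g$.
\end{itemize}
\end{theorem}

This contains the first case of the lower bound for $k=2$ that was left open in \cite{GS,KSW} when $r\ge4$.

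\begin{corollary}
For every $r\ge3$ we have $f_r(n,9r-15,9)>n^{2-o(1)}$.
\end{corollary}

The hypergraph that we feed into Theorem \ref{transfer} is the one of Kong, Shangguan and Wang. What has to be added is a classification of the nine-edge configurations, which leaves just one new obstacle.

\subsection{Forbidding all sizes at once}

\noindent The constructions of \cite{GS,KSW} treat several values of $e$ simultaneously. If one asks for all $3\le e\le g$, the deletion method is governed by $e=3$ and gives the exponent $k-1/2$. Part (3) of Theorem \ref{transfer} allows us to run that method inside a hypergraph from which the small configurations have already disappeared.

\begin{theorem}\label{simul}
For all $r>k\ge2$ and $g\ge3$ there is an $n$-vertex $r$-graph with more than $n^{k-1/3-o(1)}$ edges which is $\ma G_r(er-(e-1)k+1,e)$-free for every $3\le e\le g$. For $k=2$ the number of edges can be taken to exceed $n^{17/9-o(1)}$.
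\end{theorem}

Thus for $k=2$ the exponent that the deletion method gives for $e=10$ alone is attained for all $3\le e\le g$ together.

\subsection{An obstruction for layered constructions}

\noindent Our last result explains why a new type of construction was needed. Take $k=2$. Call a linear $r$-partite $r$-graph {\it $(N,q)$-layered} if its parts have the form $U_i\times[q]$ with $|U_i|\le N$, and its projection to $U_1\times\cdots\times U_r$ is again linear. Gowers and Long \cite{GL} conjectured that $f_3(n,9,5)=O(n^{2-\gamma})$ for some $\gamma>0$.

\begin{proposition}\label{layered}
For all $r\ge3$ and $e\ge2$ there is $c>0$ such that the following holds for large $N$ and $q\le N^c$. Let $\ma H$ be an $(N,q)$-layered $r$-graph with at least $2qN^2$ edges.
\begin{itemize}
\item[\rm(1)] $\ma H$ contains an $e$-edge configuration of deficiency at most $4\big\lceil\sqrt{\lceil e/2\rceil}\,\big\rceil-\lfloor e/2\rfloor$.
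\item[\rm(2)] If $r\ge4$ and the conjecture of Gowers and Long is true, then $\ma H$ is not $\ma G_r(10r-17,10)$-free.
\end{itemize}
\end{proposition}

The proposition applies to the near-quadratic constructions of \cite{RS,GS,KSW}, and to all their subhypergraphs with $n^{2-o(1)}$ edges. The bound in (1) is at most $3$ for $e=18$ and for all $e\ge34$, and it is about $-e/2$ for large $e$. By contrast, in Theorem \ref{nine} every configuration with between $2$ and $g$ edges has deficiency at least $3$. Part (2) shows that for $r\ge4$ a layered construction cannot settle $e=10$ without refuting the conjecture of Gowers and Long.

\subsection{Outline of the paper}

\noindent Theorem \ref{transfer} is proved in Section \ref{sec:sub}. Section \ref{sec:class} classifies the nine-edge configurations. In Section \ref{sec:apply} we exhibit collapsible families and deduce Theorems \ref{allk}, \ref{nine} and \ref{simul}. Section \ref{sec:layer} contains the proof of Proposition \ref{layered}.

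\section{Sparse hypergraphs and iterated random substitution}\label{sec:sub}

\noindent Throughout this section, $\ma B\subseteq[m]^r$ is an $r$-partite $r$-graph with $1\le|\ma B|\le m^k$. Let $D$ be a positive integer, and put
$$N=m^D,\qquad \mu=|\ma B|^D\le N^k.$$
Let $V_1,\dots,V_r$ be disjoint sets of size $N$, with union $V$.

For every word $u$ of length $0\le j<D$ over the alphabet $\ma B$, choose a uniformly random function $\phi_u:V\to[m]$, all choices being independent. For $A=(a_1,\dots,a_r)\in V_1\times\cdots\times V_r$, write $\phi_u(A)=(\phi_u(a_1),\dots,\phi_u(a_r))$. We say that $A$ has {\it address} $(B_1,\dots,B_D)\in\ma B^D$ if
\begin{equation}\label{eq:address}
\phi_{(B_1,\dots,B_j)}(A)=B_{j+1}\qquad\text{for all }0\le j<D.
\end{equation}
These equations determine $B_1,B_2,\dots$ in turn, so a tuple has at most one address. Let $\ma H_0$ be the random $r$-graph of all tuples that have an address.

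\begin{lemma}\label{basic}
The hypergraph $\ma H_0$ has the following properties.
\begin{itemize}
\item[\rm(1)] $\mathbb E|\ma H_0|=\mu$.
\item[\rm(2)] The expected number of pairs of distinct edges with the same address is at most $2^r\mu$.
\item[\rm(3)] If $\ma F\subseteq\ma H_0$ is collapsed by $\ma B$, then all edges of $\ma F$ have the same address.
\end{itemize}
\end{lemma}

\begin{proof}
A given tuple has a given address with probability $m^{-rD}=N^{-r}$. As there are $N^r$ tuples and $\mu$ addresses, (1) follows.

At most $\binom rsN^{2r-s}$ pairs of tuples agree in exactly $s$ parts. Both members of such a pair have a given address with probability $N^{-(2r-s)}$. Summing over $s$ and over the addresses gives (2).

For (3), suppose that the addresses of all edges of $\ma F$ begin with the same word $u$ of length $j<D$. Then $A\mapsto\phi_u(A)$ is a homomorphism from $\ma F$ to $\ma B$, so it is constant. By \eqref{eq:address}, the addresses also have the same $(j+1)$st letter. Now use induction on $j$.
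\end{proof}

The next lemma is the heart of the proof. Although $\ma B$ may contain far too many copies of a configuration, this can only matter at the levels where some edges separate, and the number of such levels is bounded.

\begin{lemma}\label{count}
Let $\ma F$ be a configuration with $e$ edges such that $\Delta(\ma P)\ge k$ for every nonempty $\ma P\subsetneq\ma F$. Then the expected number of copies of $\ma F$ in $\ma H_0$ is at most
$$(D+1)^{e^2}\,m^{ke}\,N^{\max\{k,\Delta(\ma F)\}}.$$
\end{lemma}

\begin{proof}
Consider an assignment of addresses to the edges of $\ma F$. For $0\le j\le D$, let $\Pi_j$ be the partition of the edges according to the first $j$ letters of their addresses. In particular $\Pi_0=\{\ma F\}$. The sequence $(\Pi_0,\dots,\Pi_D)$ is determined by the lengths of the longest common prefixes of the pairs of addresses. Hence at most $(D+1)^{e^2}$ sequences can arise. Fix one of them.

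An assignment with this sequence is specified by giving the $j$th letter of each class of $\Pi_j$, for $1\le j\le D$. Since $|\ma B|\le m^k$ and $|\Pi_D|\le e$, the number of assignments is at most
\begin{equation}\label{eq:assign}
\prod_{j=1}^{D}m^{k|\Pi_j|}\le m^{ke}\prod_{j=0}^{D-1}m^{k|\Pi_j|}.
\end{equation}

Fix an assignment, and also one of the at most $N^{v(\ma F)}=\prod_{j=0}^{D-1}m^{v(\ma F)}$ injections of the vertices of $\ma F$ into $V$ that respect the parts. Let $0\le j<D$ and $\ma P\in\Pi_j$, and let $u$ be the common prefix of length $j$ of the edges in $\ma P$. For these edges to have their assigned addresses, $\phi_u$ must take prescribed values at all $v(\ma P)$ vertices of $\ma P$. This has probability $0$ or $m^{-v(\ma P)}$. Different pairs $(j,\ma P)$ give different words $u$, so these events are independent. Together with \eqref{eq:assign}, this bounds the contribution of our sequence to the expectation by
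\begin{equation}\label{eq:levels}
m^{ke}\prod_{j=0}^{D-1}m^{\lambda(\Pi_j)},\qquad\text{where}\quad
\lambda(\Pi)=v(\ma F)-\sum_{\ma P\in\Pi}\big(v(\ma P)-k\big).
\end{equation}

The classes of a partition $\Pi$ contain $e$ edges in total, so
$$\lambda(\Pi)=\Delta(\ma F)-\sum_{\ma P\in\Pi}\big(\Delta(\ma P)-k\big).$$
This equals $k$ if $\Pi$ has one class. Otherwise it is at most $\Delta(\ma F)$, by the assumption on $\ma F$. Hence \eqref{eq:levels} is at most $m^{ke}N^{\max\{k,\Delta(\ma F)\}}$, and the lemma follows.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{transfer}}]
Fix $\eta>0$, and take $m\ge2$ and $\ma B\subseteq[m]^r$ with $|\ma B|\ge m^{k-\eta}$ collapsing every member of $\mr F$. After deleting edges we may assume that $|\ma B|\le m^k$. Let $D$ be maximal with $rm^D\le n$. Then $N=\Theta(n)$ and $\mu\ge N^{k-\eta}$.

Let $T$ be the number of isomorphism types of configurations with at most $g$ edges, and set
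$$L=(D+1)^{g^2}m^{kg},\qquad K=TL+2^r.$$
Both $L$ and $K$ are bounded by a fixed power of $\log n$.

Call a configuration {\it critical} if it has between $2$ and $g$ edges, has deficiency at most $k$, and is minimal with these properties. Its nonempty proper subconfigurations have deficiency at least $k$, so Lemma \ref{count} applies to it. Call a subset of $\ma H_0$ {\it bad} if it is a critical configuration or a pair of edges with the same address. By Lemmas \ref{basic} and \ref{count}, the expected number of bad sets is at most $KN^k$.

Retain each edge of $\ma H_0$ independently with probability $\rho=\mu/(2KN^k)$. Then delete one edge from every surviving bad set, and call the result $\ma H$. Every bad set has at least two edges, so
$$\mathbb E|\ma H|\ge\rho\mu-\rho^2KN^k=\frac{\rho\mu}2=2\theta N^k,\qquad\text{where}\quad
\theta=\frac{\mu^2}{8KN^{2k}}\ge\frac{N^{-2\eta}}{8K}.$$
The edges of $\ma H$ have distinct addresses, so Lemma \ref{basic}(3) gives conclusion (1). Conclusion (2) holds because $\ma H$ has no critical configuration.

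By (2) with $e=2$, no two edges of $\ma H$ share $k$ vertices. Hence $|\ma H|\le N^k$ always, and therefore
$$\Pr\big[|\ma H|\ge\theta N^k\big]\ge\theta.$$
Let $\ma F$ have at most $g$ edges. If it contains a critical configuration, then it does not occur in $\ma H$. Otherwise all its nonempty subconfigurations, including $\ma F$ itself, have deficiency at least $k$. By Lemma \ref{count} and Markov's inequality, the probability that $\ma H_0$ has more than $2TL\theta^{-1}N^{\Delta(\ma F)}$ copies of $\ma F$ is at most $\theta/(2T)$.

So with probability at least $\theta/2$ we have $|\ma H|\ge\theta N^k$ and none of these events occurs. For large $n$, such an outcome has at least $n^{k-3\eta}$ edges and at most $n^{\Delta(\ma F)+3\eta}$ copies of each $\ma F$. Letting $\eta$ tend to zero slowly with $n$ completes the proof.
\end{proof}

\section{Classification of hypergraphs which are not $\ma G_r(9r-15,9)$-free}\label{sec:class}

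\noindent We need three kinds of configurations. In each definition the edges are distinct, and $a,b,c$ denote three distinct parts.
\begin{itemize}
\item A {\it rainbow $\ell$-cycle} consists of edges $A_i$, $i\in\mathbb Z_\ell$, such that $A_{i-1}$ and $A_i$ agree in a part $c_i$, where the $\ell$ parts $c_i$ are distinct.
\item A {\it grid} consists of edges $A_i,B_i$, $i\in\mathbb Z_3$, such that $A_i$ and $B_j$ agree in the part $a$, $b$ or $c$ according as $i+j$ is $0$, $1$ or $2$.
\item A {\it coil} consists of edges $X_i,Y_i,Z_i$, $i\in\mathbb Z_3$, with the agreements shown in Table \ref{tab:coil}.
\end{itemize}

\begin{table}[ht]
\centering
\begin{tabular}{|c|c|c|c|c|c|c|c|c|c|}
\hline
 & $X_1$ & $X_2$ & $X_3$ & $Y_1$ & $Y_2$ & $Y_3$ & $Z_1$ & $Z_2$ & $Z_3$\\\hline
part $a$ & $\alpha$ & $\alpha$ & $\alpha$ & $\alpha_3$ & $\alpha_1$ & $\alpha_2$ & $\alpha_1$ & $\alpha_2$ & $\alpha_3$\\\hline
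part $b$ & $\beta_1$ & $\beta_2$ & $\beta_3$ & $\beta$ & $\beta$ & $\beta$ & $\beta_1$ & $\beta_2$ & $\beta_3$\\\hline
part $c$ & $\gamma_1$ & $\gamma_2$ & $\gamma_3$ & $\gamma_1$ & $\gamma_2$ & $\gamma_3$ & $\gamma$ & $\gamma$ & $\gamma$\\\hline
\end{tabular}
\caption{A coil. Each column lists the vertices of an edge in three of the parts.}\label{tab:coil}
\end{table}

Configurations with at most eight edges are covered by the following result.

\begin{theorem}[{Ge and Shangguan \cite[Theorems 1.6 and 5.6]{GS}}]\label{GS}
Let $r\ge3$, and let $\ma H$ be a linear $r$-partite $r$-graph without rainbow $3$- or $4$-cycles. Then $\ma H$ is $\ma G_r(er-2e+3,e)$-free for $e=3,4,5,7,8$, and any six edges on at most $6r-9$ vertices form a grid.
\end{theorem}

The aim of this section is to add the next case.

\begin{theorem}\label{class}
Let $r\ge3$, and let $\ma H$ be a linear $r$-partite $r$-graph without rainbow $3$- or $4$-cycles and without grids. Then any nine edges on at most $9r-15$ vertices form a coil.
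\end{theorem}

Fix nine such edges. It is convenient to dualize, so we call them {\it points}. For a vertex lying in at least two of the points, the set of points containing it is a {\it line}, and the part of the vertex is the {\it color} of the line. Two points lie on at most one common line, and lines that meet have different colors. The absence of short rainbow cycles has two consequences.
\begin{itemize}
\item[(T)] Three pairwise collinear points lie on a common line.
\item[(Q)] If four distinct points are joined cyclically by four distinct lines, then two opposite lines have the same color.
\end{itemize}

The {\it weight} of a line $\ell$ is $|\ell|-1$. The total weight is $9r$ minus the number of vertices covered, so it is at least $15$. By Theorem \ref{GS}, any eight of the points have total weight at most $12$. Removing a point lowers the total weight by the number of lines through it. Hence {\it every point lies on at least three lines}.

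\begin{lemma}\label{long}
If some line has at least three points, then the nine points form a coil.
\end{lemma}

\begin{proof}
Let $X$ be such a line, and let $a$ be its color. Each point of $X$ is collinear with at least two points off $X$. By (T), no point off $X$ is collinear with two points of $X$. It follows that $X=\{x_1,x_2,x_3\}$, and that each $x_i$ lies on exactly two further lines, both of size two.

Let $W$ be the set of the other six points. Each $w\in W$ is collinear with exactly one $x_i$. We call $i$ the {\it index} of $w$, and the color of the line $wx_i$ its {\it label}. Two points with the same index have different labels, and by (T) they are not collinear. The lines contained in $W$ have total weight at least $15-2-6=7$.

Suppose that $w,w'\in W$ lie on a line whose color is not $a$, and let $i,i'$ be their indices. Applying (Q) to $x_i,w,w',x_{i'}$ shows that they have the same label. Every point of $W$ lies on at least two lines inside $W$, of which at most one has color $a$. So the labels divide $W$ into classes of size two or three. By (T), the lines of color other than $a$ inside a class of size $s$ have total weight at most $s-1$. The lines of color $a$ inside $W$ are disjoint and have at most three points each.

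\vspace{5pt}
\noindent\textbf{Case 1.} There are three classes of size two.
\vspace{5pt}

The total weight can reach $7$ only if each class is a line, and $W$ is the union of two three-point lines $Y=\{y_1,y_2,y_3\}$ and $Z=\{z_1,z_2,z_3\}$ of color $a$. Here subscripts denote indices. The three classes match $Z$ to $Y$, and no index is matched to itself. After renumbering, they are the pairs $z_iy_{i+1}$. The two-point lines therefore form the cycle
$$x_1,z_1,y_2,x_2,z_2,y_3,x_3,z_3,y_1.$$
None of them has color $a$. Any two points three steps apart on the cycle lie on $X$, $Y$ or $Z$, all of which have color $a$. By (Q), lines two steps apart on the cycle have the same color. The cycle has odd length, so all its lines have the same color, which is impossible.

\vspace{5pt}
\noindent\textbf{Case 2.} There are two classes of size three.
\vspace{5pt}

Let them be $Z=\{z_1,z_2,z_3\}$ with label $b$, and $Y=\{y_1,y_2,y_3\}$ with label $c$. No line of color $a$ contains two points of one class. Indeed, each of these two points would be joined to the third point of the class by a line of another color, contradicting (T).

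So the lines of color $a$ inside $W$ form a matching between $Z$ and $Y$. For the total weight to reach $7$, this matching must be perfect, and the lines inside each class must have total weight two. After renumbering, the matching consists of the pairs $z_iy_{i+1}$.

If $z_i$ and $z_{i+1}$ are collinear, then (Q) applied to $x_{i+1},z_{i+1},z_i,y_{i+1}$ shows that their line has color $c$. Thus all lines inside $Z$ have color $c$. Since two of them cannot meet, $Z$ is a single line. In the same way, (Q) applied to $x_i,y_i,y_{i+1},z_i$ shows that $Y$ is a line of color $b$. These are the agreements of Table \ref{tab:coil}.
\end{proof}

\begin{lemma}\label{short}
Some line has at least three points.
\end{lemma}

\begin{proof}
Otherwise the lines are the edges of a properly edge-colored triangle-free graph $G$ on nine vertices, with at least $15$ edges and minimum degree at least three. For the rest of this proof, the words vertex and edge refer to $G$.

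Suppose that $x$ and $y$ have $\ell$ common neighbors. Let the corresponding paths from $x$ to $y$ have colors $(s_i,t_i)$, $1\le i\le\ell$. By (Q), for $i\ne j$ we have $t_i=s_j$ or $t_j=s_i$. Each $t_i$ equals at most one $s_j$, so $\binom\ell2\le\ell$ and hence $\ell\le3$. If $\ell=3$, then after renumbering the paths have colors
\begin{equation}\label{eq:K23}
(s_1,s_2),\qquad(s_2,s_3),\qquad(s_3,s_1).
\end{equation}
Thus every $K_{2,3}$ in $G$ uses exactly three colors. All three appear at each of its vertices of degree three, and on each of its $4$-cycles. In particular, two copies of $K_{2,3}$ that share a $4$-cycle use the same colors. Also, any $K_{3,3}$ in $G$ would be properly colored with three colors, and so would be a grid. Hence $G$ has no $K_{3,3}$.

Let $p$ be a vertex of maximum degree, which is at least four. If this degree were five or more, then at least ten edges would join the neighbors of $p$ to its at most three non-neighbors. One of the latter would then have four common neighbors with $p$. So $p$ has a set $M$ of four neighbors and a set $R$ of four non-neighbors.

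For $x\in M$ let $\kappa(x)$ be the color of $px$, and for $q\in R$ let $M_q$ be the set of neighbors of $q$ in $M$. Then $|M_q|\le3$, every $x\in M$ lies in at least two sets $M_q$, and $M_q\cap M_{q'}=\emptyset$ whenever $qq'$ is an edge. Writing $e(R)$ for the number of edges inside $R$, we have
\begin{equation}\label{eq:eleven}
\sum_{q\in R}|M_q|+e(R)\ge11.
\end{equation}

\begin{claim}\label{one}
At most one $q\in R$ has $|M_q|=3$.
\end{claim}

\noindent{\it Proof.} Suppose that $q$ and $q'$ both do. As $G$ has no $K_{3,3}$, the sets $M_q$ and $M_{q'}$ are different, so they share exactly two vertices $x,y$. The $K_{2,3}$ between $\{x,y\}$ and $\{p,q,q'\}$ shares a $4$-cycle with the one between $\{p,q\}$ and $M_q$, and also with the one between $\{p,q'\}$ and $M_{q'}$. Hence $\kappa(M_q)=\kappa(M_{q'})$. This is impossible, since $\kappa$ is injective.

\begin{claim}\label{two}
If $qq''q'$ is a path in $R$, and $x,y\in M_q\cap M_{q'}$ are distinct, then the two edges of the path have the colors $\kappa(x)$ and $\kappa(y)$ in some order.
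\end{claim}

\noindent{\it Proof.} The $K_{2,3}$ between $\{x,y\}$ and $\{p,q,q'\}$ shares a $4$-cycle with the one between $\{q,q'\}$ and $\{x,y,q''\}$. So both use the colors $\kappa(x),\kappa(y)$ and a third color $s$. By \eqref{eq:K23}, one of $q,q'$ is joined to $\{x,y\}$ by the colors $\kappa(y),s$, and the other by the colors $s,\kappa(x)$. In each case the edge to $q''$ has the remaining color.

\vspace{5pt}

By Claim \ref{one}, the sum in \eqref{eq:eleven} is at most $9$, so $e(R)\ge2$. If $G[R]$ has a perfect matching, then the sum is at most $8$, so $e(R)\ge3$. As $G[R]$ is triangle-free, four cases remain.

\vspace{5pt}
\noindent\textbf{Case 1.} $G[R]$ is a star with three edges.

Every $x\in M$ has two nonadjacent neighbors in $R$, so it is adjacent to at least two leaves. Hence two leaves $q$ have $|M_q|=3$, contradicting Claim \ref{one}.

\vspace{5pt}
\noindent\textbf{Case 2.} $G[R]$ is a $4$-cycle.

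Every $x\in M$ is adjacent to two opposite vertices of the cycle. So some opposite pair has two common neighbors in $M$, and two more in $R$. This is impossible.

\vspace{5pt}
\noindent\textbf{Case 3.} $G[R]$ is a path $q_1q_2q_3q_4$.

The neighborhood in $R$ of each $x\in M$ is $\{q_1,q_3\}$, $\{q_1,q_4\}$ or $\{q_2,q_4\}$. Let these occur $n_1$, $n_2$ and $n_3$ times, respectively. The minimum degree gives $n_1,n_3\ge1$, and the bound on common neighbors gives $n_1,n_3\le2$. Claim \ref{one} excludes $(n_1,n_2,n_3)=(1,2,1)$. So by symmetry we may assume that $n_1=2$, say $M_{q_3}=\{x,y\}\subseteq M_{q_1}$. By Claim \ref{two}, the edges $q_1q_2$ and $q_2q_3$ have the colors $\kappa(x)$ and $\kappa(y)$ in some order.

If $n_2=1$, then $|M_{q_1}|=3$. Both of these colors then already occur on edges from $q_1$ to $M$, a contradiction. If $n_2=0$, then $n_3=2$. Claim \ref{two} for the path $q_2q_3q_4$ shows that the color of $q_2q_3$ lies in $\kappa(M\setminus\{x,y\})$, again a contradiction.

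\vspace{5pt}
\noindent\textbf{Case 4.} $G[R]$ is a path $q_1q_2q_3$ together with an isolated vertex $q_4$.

Here $|M_{q_4}|=3$, and by \eqref{eq:eleven} and Claim \ref{one} the other three sets have size two. So we may write $M_{q_1}=M_{q_3}=\{x,y\}$ and $M_{q_2}=\{x',y'\}=M\setminus\{x,y\}$. Both $x'$ and $y'$ need a second neighbor in $R$, so we may assume that $M_{q_4}=\{x,x',y'\}$.

The $K_{2,3}$ between $\{x',y'\}$ and $\{p,q_2,q_4\}$ shares a $4$-cycle with the one between $\{p,q_4\}$ and $M_{q_4}$. So its colors are $\kappa(x'),\kappa(y'),\kappa(x)$. By \eqref{eq:K23}, the path $x'q_2y'$ uses $\kappa(x)$. By Claim \ref{two}, so does the path $q_1q_2q_3$. Thus two edges at $q_2$ have the same color, which is the final contradiction.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{class}}]
Combine Lemmas \ref{long} and \ref{short}.
\end{proof}

\section{Using collapsible families to construct sparse hypergraphs}\label{sec:apply}

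\subsection{Three edges}

\begin{lemma}\label{three}
Let $r>k\ge2$. The family of three-edge configurations with at most $3r-2k+1$ vertices, in which any two edges share at most $k-1$ vertices, is $k$-collapsible.
\end{lemma}

\begin{proof}
By \eqref{eq:AS}, there is a $\ma G_r(3r-2k+1,3)$-free $r$-graph on $m$ vertices with $m^{k-o(1)}$ edges. Each of its edges shares $k$ or more vertices with at most one other edge. So at the cost of a constant factor we can pass to an $r$-partite subhypergraph $\ma B$ in which any two edges share at most $k-1$ vertices. Pad the parts to size $m$.

Let $\{A_1,A_2,A_3\}$ be in the family, and let $\psi$ be a homomorphism from it to $\ma B$. The three images cover at most $3r-2k+1$ vertices, so two of them coincide, say $\psi(A_1)=\psi(A_2)$. Then $\psi(A_3)$ agrees with this edge in at least
$$|A_3\cap(A_1\cup A_2)|\ge r+(2r-k+1)-(3r-2k+1)=k$$
parts. Hence $\psi$ is constant.
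\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{allk}}]
Apply Theorem \ref{transfer} to the family of Lemma \ref{three}. By conclusion (2) with $e=2$, any two edges of the resulting hypergraph share at most $k-1$ vertices. Conclusion (1) then shows that it is $\ma G_r(3r-2k+1,3)$-free.
\end{proof}

\subsection{At most nine edges}

\noindent We recall the construction of Kong, Shangguan and Wang, which builds on the solution-free sets of \cite[Theorem 3.9]{GS}. Let $p$ be a prime, $d\ge2$, and $R,S\subseteq\F_p$ with $|R|=r$. For each $b\in R$ there is one part, a copy of $\F_p^d$. For each $u\in\F_p^d$ and $s\in S^{d-1}\times\{0\}$ there is an edge $E(u,s)$, whose vertex in part $b$ has the coordinates
\begin{equation}\label{eq:KSW}
u_j+bs_j+b^2s_{j-1}^3\qquad(1\le j\le d),\qquad\text{where }s_0=0.
\end{equation}
Call this hypergraph $\ma B(p,d)$.

\begin{theorem}[{Kong, Shangguan and Wang \cite[Section 3]{KSW}}]\label{KSW}
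Let $r\ge4$. For every large prime $p$ one can choose $R$ and $S$ with $|S|\ge p^{1-o(1)}$ so that the following hold.
\begin{itemize}
\item[\rm(1)] If $a,b,c\in R$ are distinct, and $\sigma_1,\sigma_2,\sigma_3\in S$ satisfy $(b-c)\sigma_1+(c-a)\sigma_2+(a-b)\sigma_3=0$, then $\sigma_1=\sigma_2=\sigma_3$.
\item[\rm(2)] For every $d\ge2$, the hypergraph $\ma B(p,d)$ is linear, has $p^d|S|^{d-1}$ edges, and contains no rainbow $3$- or $4$-cycle and no grid.
\end{itemize}
\end{theorem}

In \cite{KSW} a grid is required to have nine distinct vertices in the parts $a,b,c$. In a linear hypergraph this is automatic. Indeed, if two of its nine shared vertices coincided, then some $A_i$ and $B_j$ would agree in two parts.

\begin{lemma}\label{collapse}
For $r\ge4$, the family of all rainbow $3$-cycles, rainbow $4$-cycles, grids and coils is $2$-collapsible.
\end{lemma}

\begin{proof}
Given $\eta>0$, choose first $d$ and then $p$ so large that $\ma B=\ma B(p,d)$ has at least $(p^d)^{2-\eta}$ edges. We consider a homomorphism from each configuration to $\ma B$. The images of the edges are denoted by the same letters as the edges themselves, so they need not be distinct.

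\vspace{5pt}
\noindent\textbf{Rainbow cycles.} Join $A_{i-1}$ to $A_i$ by a link of color $c_i$ whenever they are different. The links form a closed trail. If there is any link, then this trail contains a cycle of length $2$, $3$ or $4$ whose links have distinct colors. This contradicts Theorem \ref{KSW}(2). So all the $A_i$ are equal.

\vspace{5pt}
\noindent\textbf{Grids.} The six images are not distinct, since $\ma B$ has no grid. If $A_i=A_{i'}$ with $i\ne i'$, then this edge agrees with $B_0$ in two parts, so it equals $B_0$. The same applies to the $B_j$. So in every case some $A_i$ equals some $B_j$, and by symmetry we may assume that $A_0=B_0$. Each of the sequences
$$A_0,B_1,A_2,B_0\qquad\text{and}\qquad A_0,B_2,A_1,B_0$$
is then a closed walk whose three steps use three different parts. By the previous paragraph both are constant, so all six images are equal.

\vspace{5pt}
\noindent\textbf{Coils.} Suppose that the nine images $E(u,s)$ are not all equal. Let $t$ be the first coordinate in which the nine pairs $(u_t,s_t)$ are not all equal. The cubic terms in coordinate $t$ of \eqref{eq:KSW} are the same for all nine edges. So two of these edges that agree in part $b$ have the same value of $u_t+bs_t$, and likewise for $a$ and $c$. To each of the nine edges attach the numbers
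$$x=(b-c)(u_t+as_t),\qquad y=(c-a)(u_t+bs_t),\qquad z=(a-b)(u_t+cs_t).$$
They satisfy $x+y+z=0$, and any two of them determine $(u_t,s_t)$.

By Table \ref{tab:coil}, there are $x^*,y^*,z^*$ and $y_1,y_2,y_3$ such that
$$x(X_i)=x^*,\qquad y(Y_i)=y^*,\qquad z(Z_i)=z^*,\qquad y(X_i)=y(Z_i)=y_i.$$
Moreover $z(Y_i)=z(X_i)=-x^*-y_i$. The remaining condition $x(Z_i)=x(Y_{i+1})$ becomes
$$y_i+y_{i+1}=y^*-x^*-z^*\qquad(i\in\mathbb Z_3),$$
so $y_1=y_2=y_3$. Hence $(u_t,s_t)$ takes a single value $(u_X,s_X)$ on the edges $X_i$, a single value $(u_Y,s_Y)$ on the $Y_i$, and a single value $(u_Z,s_Z)$ on the $Z_i$. These values satisfy
$$u_X+bs_X=u_Z+bs_Z,\qquad u_Z+as_Z=u_Y+as_Y,\qquad u_Y+cs_Y=u_X+cs_X.$$
Adding the three equations gives $(b-c)s_X+(c-a)s_Y+(a-b)s_Z=0$. If $t<d$, then $s_X=s_Y=s_Z$ by Theorem \ref{KSW}(1). If $t=d$, then all three are zero. In either case $u_X=u_Y=u_Z$ as well, which contradicts the choice of $t$.
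\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{nine}}]
Let $r\ge4$, and apply Theorem \ref{transfer} with $k=2$ to the family of Lemma \ref{collapse}. The resulting hypergraph satisfies part (2) of the theorem, and in particular it is linear. It contains no rainbow $3$- or $4$-cycle, no grid and no coil. Part (1) now follows from Theorems \ref{GS} and \ref{class}.

For $r=3$, delete one part from the $4$-graph just obtained. By linearity, distinct edges remain distinct. Any $e$ triples on $v$ vertices come from $e$ quadruples on at most $v+e$ vertices, so both properties are inherited.
\end{proof}

\subsection{All sizes at once}

\begin{proof}[\textbf{Proof of Theorem \ref{simul}}]
For the first statement, let $h=3$ and let $\ma H$ be the hypergraph constructed in the proof of Theorem \ref{allk}. For the second statement with $r\ge4$, let $h=9$ and let $\ma H$ be the one constructed in the proof of Theorem \ref{nine}. In both cases, every forbidden configuration in $\ma H$ has at least $h+1$ edges and deficiency at most $k+1$. By Theorem \ref{transfer}(3), there are at most $n^{k+1+o(1)}$ of them.

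Fix $\epsilon>0$, and retain each edge independently with probability $\rho=n^{-1/h-\epsilon}$. The expected number of surviving edges is at least $\rho n^{k-o(1)}$. The expected number of surviving forbidden configurations is at most
$$\rho^{h+1}n^{k+1+o(1)}=\rho\,n^{k-h\epsilon+o(1)}.$$
Deleting one edge from each of these leaves, for some outcome, at least $n^{k-1/h-\epsilon-o(1)}$ edges. As $\epsilon$ is arbitrary, this gives the exponents $k-1/3$ and $2-1/9$. The second statement for $r=3$ follows by deleting a part, as before.
\end{proof}

\section{Layered hypergraphs contain dense configurations}\label{sec:layer}

\begin{proof}[\textbf{Proof of Proposition \ref{layered}}]
Write each edge of $\ma H$ as $(A,w)$, where $A\in U_1\times\cdots\times U_r$ and $w\in[q]^r$. By the two linearity assumptions, at most $N^2$ tuples $A$ occur, and each occurs with at most $q^2$ words $w$. The tuples that occur with at most $q$ words account for at most $qN^2$ edges. So at least $N^2/q$ tuples occur with more than $q$ words.

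Each of these tuples occurs with two words that have the same last letter. By the pigeonhole principle, there are words $w\ne w'$ with $w_r=w_r'$ and a set $\ma T$ of at least $N^2/q^{2r+1}$ tuples such that
$$(A,w),(A,w')\in\ma H\qquad\text{for all }A\in\ma T.$$
For $\ma S\subseteq\ma T$, define its {\it double} to be the set of the $2|\ma S|$ edges $(A,w),(A,w')$ with $A\in\ma S$. The double has at most $|\ma S|$ vertices in part $r$. In any other part it has at most twice as many vertices as $\ma S$.

For (1), put $s=\lceil e/2\rceil$ and $t=\lceil\sqrt s\,\rceil$. The projection of $\ma T$ to $U_1\times U_2$ is injective. If $c$ is small enough, then its image contains $K_{t,t}$ by the K\H{o}v\'ari--S\'os--Tur\'an theorem \cite{KST}. Let $\ma S$ consist of $s$ tuples lying over this $K_{t,t}$. Any $e$ edges of its double cover at most $4t+s+(r-3)e$ vertices. Their deficiency is therefore at most $4t+s-e=4t-\lfloor e/2\rfloor$.

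For (2), project $\ma T$ to the first three parts. If $c$ is small enough, then the conjecture of Gowers and Long gives five tuples covering at most nine vertices in these parts. Their double has ten edges and at most $18+5+10(r-4)=10r-17$ vertices.
\end{proof}

Let us check that the proposition applies to the earlier constructions. Those of \cite{RS,GS} have edges $(y+b_1s,\dots,y+b_rs)$, where the $b_i$ are distinct integers of size $n^{o(1)}$ and all entries are at most $n^{1+o(1)}$. Reduce the entries modulo a prime $N=\Theta(n^{1-\delta})$, for a small fixed $\delta>0$. The image is linear, and $q=n^{\delta+o(1)}$. For the constructions of \cite{KSW}, such as \eqref{eq:KSW}, delete the last $\lceil\delta d\rceil$ coordinates of every vertex instead. In both cases $q\le N^c$ and $2qN^2=n^{2-\delta+o(1)}$, so any $n^{2-o(1)}$ edges satisfy the hypothesis.

\begin{remark}
The ten-edge double above also marks the limit of Theorem \ref{transfer}. When its two halves meet only in part $r$, it has a homomorphism onto any two edges that agree in that part, so it belongs to no $2$-collapsible family. Theorem \ref{transfer} reduces the number of its copies to $n^{3+o(1)}$, as in a random hypergraph, but does not eliminate them. Avoiding such doubles together with the triangle appears to be the next obstacle to the lower bound in Conjecture \ref{conj}.
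\end{remark}

\end{document}
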